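\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\vece}{\mathbf e}
\newcommand{\nn}[1]{[\![#1]\!]}

\title[Remainders and divergence of long-time expansions]{Remainder Estimates and Divergence of the Long-Time Expansions for Rotating and Non-Rotating Viscous Fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the long-time expansions of Foias--Saut and Hoang--Titi for the three-dimensional periodic Navier--Stokes equations, with or without rotation. Their remainders are bounded explicitly at all orders, in all Gevrey spaces, with constants independent of the rotation speed. A suitable truncation then approximates any Leray--Hopf weak solution with a doubly exponentially small error. We also prove that the series can diverge. On the cube without rotation, the $n$-th coefficient for generic small analytic data exceeds $n^{\gamma n}$ infinitely often, with an absolute $\gamma>0$, so the Foias--Saut series converges at no time. For a residual set of periods, there are divergent expansions at every rotation speed.
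\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the accuracy and the convergence of the large-time expansions for the Navier--Stokes equations (NSE)
\[
\partial_t u-\Delta u+(u\cdot\nabla)u+\nabla p+\Omega\,\vece_3\times u=0,\qquad \operatorname{div}u=0 .
\]
Here $\Omega\in\R$, and $u$ has zero average and periods $L_1,L_2,L_3$ in space. After rescaling, the viscosity is $1$ and $\max_j L_j=2\pi$. The wave vectors form the lattice $\Gamma=\prod_j(2\pi/L_j)\Z$, whose non-zero elements satisfy $|k|\ge1$. For $k\neq0$, let $X_k=\{z\in\C^3:z\cdot k=0\}$, the dot product being bilinear, and let $P_k$ be the orthogonal projection onto $X_k$.

Let $\mathcal V$ be the space of real, divergence-free trigonometric polynomials with zero average, and $H$ its closure in $L^2$, with norm $|\cdot|$. The functional form of the NSE is
\begin{equation}\label{NSE}
u'+Au+\Omega Su+B(u,u)=0,
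\end{equation}
where, in terms of Fourier coefficients,
\[
(Au)_k=|k|^2\hat u_k,\quad (Su)_k=\frac{k_3}{|k|^2}\,k\times\hat u_k,\quad
B(u,v)_k=i\sum_{k'+k''=k}(\hat u_{k'}\cdot k'')P_k\hat v_{k''}.
\]
For $\alpha,\sigma\ge0$, the Gevrey space $G_{\alpha,\sigma}\subset H$ has the norm $|u|_{\alpha,\sigma}=|A^\alpha e^{\sigma A^{1/2}}u|$.

Let $\Sigma=\{1=\mu_1<\mu_2<\cdots\}$ be the additive semigroup generated by the eigenvalues of $A$. It contains $\N$. We set
\[
\delta(\mu)=\operatorname{dist}(\mu,\Sigma),\qquad\text{so that }0<\delta(\mu)\le1/2\text{ for }\mu\in(1,\infty)\setminus\Sigma .
\]
Following \cite{HT}, an \emph{S-polynomial} is a finite sum of functions $t^p\cos(\omega t)Z$ and $t^p\sin(\omega t)Z$ with constant vectors $Z$. The next result is due to Foias and Saut \cite{FS} for $\Omega=0$, to Hoang and Martinez \cite{HM} in the Gevrey setting, and to Hoang and Titi \cite{HT} for rotating fluids and arbitrary periods.

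\begin{theorem}[\cite{FS,HM,HT}]\label{known}
Any Leray--Hopf weak solution $u$ of \eqref{NSE} is regular for large $t$. There are unique $\mathcal V$-valued S-polynomials $Q_n$ such that the partial sums
\[
\Pi_\mu(t)=\sum_{\mu_n<\mu}Q_n(t)e^{-\mu_nt}
\]
satisfy, for all $\alpha,\sigma\ge0$ and $\mu\in(1,\infty)\setminus\Sigma$,
\begin{equation}\label{bigO}
|u(t)-\Pi_\mu(t)|_{\alpha,\sigma}=\mathcal O(e^{-\mu t})\quad\text{as }t\to\infty .
\end{equation}
If $\Omega=0$, the $Q_n$ are polynomials and
\begin{equation}\label{rec}
Q_n'+(A-\mu_n)Q_n+\sum_{\mu_i+\mu_j=\mu_n}B(Q_i,Q_j)=0 .
\end{equation}
\end{theorem}

Estimate \eqref{bigO} does not say how its constant, or the time from which it holds, depends on $\mu$ and $\Omega$. Nor does it say whether $\Pi_\mu(t)$ converges as $\mu\to\infty$. For $\Omega=0$, sufficient conditions for convergence were given by Foias, Hoang, Olson and Ziane \cite{FHOZ1}; see also \cite{FHOZ2} and the survey \cite{FHS}. Later work extended the expansions to decaying forces, e.g., \cite{CH}. Recently, Liu, Lu and Shi \cite{LLS} estimated each remainder uniformly on a common complex ball of data, on their way to a topological linearization of the NSE near zero. We know of no earlier bound that is explicit in the order, and of no earlier divergent example.

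We address both questions. First, for all $\Omega$ and all periods, the right-hand side of \eqref{bigO} can be replaced with
\[
C\big(3\mu/\delta(\mu)\big)^{\mu}e^{-\mu(t-T)},\qquad t\ge T,
\]
where one time $T$ serves all orders. Second, the series diverges in general. In the classical case of the cube with $\Omega=0$, where $\mu_n=n$, generic small data give
\[
0<\gamma\le\limsup_{n\to\infty}\frac{\log|Q_n(t)|}{n\log n}\le1\qquad\text{for every }t .
\]
There are no small divisors in this case. The growth comes from the derivative in $B$, acting along a long chain of exact resonances. For a residual set of periods, small divisors cause divergence for every $\Omega$.

Two points remain unsettled. Our $\gamma$ is tiny, and we do not find the exact value of the upper limit above. Also, on the cube with a fixed $\Omega\ne0$ we neither prove nor disprove convergence; see Remark \ref{rotrmk} for what we obtain there.

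The remainder estimate applies the Lyapunov--Perron method to the Carleman linearization \cite{Car} of \eqref{NSE}; see \cite{HP} for that linearization in parabolic problems. The norms are of the Wiener type, as in \cite{LL}. Deducing generic divergence from polynomial dependence on parameters is an idea of Ilyashenko and P\'erez-Marco \cite{PM}. A related strategy is used in \cite{BLT} for a different series, namely, a power series in time for the forced NSE. The main new ingredient here is the resonant chain of section \ref{cubesec}, together with the counting argument that protects it from cancellation.

Section \ref{complexsec} constructs and estimates the expansion for small complex data. Section \ref{remsec} transfers the estimate to weak solutions (Theorem \ref{remthm}). Section \ref{cubesec} proves the divergence on the cube (Theorem \ref{divthm}). Section \ref{specialsec} gives divergent expansions for rotating fluids (Theorem \ref{liouthm}). An elementary inequality for polynomials is proved in the appendix.

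\section{Complex solutions and their expansions}\label{complexsec}

In each $X_k$, fix an orthonormal basis of eigenvectors of $z\mapsto k\times z$. We label all these vectors by an index $\iota$, with wave vector $k_\iota$, so that there are two indices for each $k$. In the resulting coordinates, \eqref{NSE} reads
\begin{equation}\label{coord}
u_\iota'+\Lambda_\iota u_\iota=\sum_{k_{\iota'}+k_{\iota''}=k_\iota}b_\iota^{\iota'\iota''}u_{\iota'}u_{\iota''},
\qquad \operatorname{Re}\Lambda_\iota=|k_\iota|^2,\quad |b_\iota^{\iota'\iota''}|\le|k_\iota| .
\end{equation}
The last bound holds because $\hat u_{k'}\cdot k''=\hat u_{k'}\cdot(k'+k'')$. Only $\operatorname{Im}\Lambda_\iota$ depends on $\Omega$. We allow complex vector fields, and define $\|u\|_\sigma=\sum_\iota e^{\sigma|k_\iota|}|u_\iota|$. With constants depending only on $\alpha$ and the periods,
\begin{equation}\label{norms}
|u|_{\alpha,\sigma}\le C\|u\|_{\sigma+1},\qquad |u|\le C\|u\|_0,\qquad \|u\|_\sigma\le C|u|_{1,\sigma}.
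\end{equation}

\begin{proposition}\label{small}
Let $\Omega\in\R$, $\sigma\ge0$ and $\|u_0\|_\sigma<1/16$. Then \eqref{coord} has a solution with $u(0)=u_0$ and $\|u(t)\|_\sigma\le2\|u_0\|_\sigma e^{-t}$ for $t\ge0$. Extend it by zero to $t<0$. There are unique S-polynomials $Q_n$, with values in the complex trigonometric polynomials, such that
\begin{equation}\label{smallrem}
\|u(t)-\Pi_\mu(t)\|_\sigma\le\big(3\mu/\delta(\mu)\big)^\mu e^{-\mu t}\qquad\text{for all }t\in\R,\ \mu\in(1,\infty)\setminus\Sigma .
\end{equation}
Both $u(t)$ and $Q_n(t)$ are holomorphic in $u_0$, and their Fourier coefficients are continuous in $\Omega$. If $\Omega=0$, then $Q_n$ is a polynomial of degree less than $\mu_n$.
\end{proposition}

\begin{proof}
For $I=(\iota_1,\dots,\iota_j)$, put $\Lambda_I=\sum_l\Lambda_{\iota_l}$, $E_I=\operatorname{Re}\Lambda_I\in\Sigma$ and $w_I=\prod_le^{\sigma|k_{\iota_l}|}$. For a family $f=(f_I)$ of functions of $t$, with $j$ fixed, put
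\[
\nn f_\mu=\sum_Iw_I\sup_te^{\mu t}|f_I(t)| .
\]

\textbf{Step 1: the solution.} For $k\ne0$ and $t\ge0$,
\[
e^t|k|\int_0^te^{-|k|^2(t-\tau)}e^{-2\tau}d\tau\le|k|\min\{1,(|k|^2-1)^{-1}\}\le\sqrt2 .
\]
Hence the bilinear term in Duhamel's formula has norm at most $3$ with respect to $\nn\cdot_1$. The contraction principle gives a solution with $\nn u_1\le2\|u_0\|_\sigma$, holomorphic in $u_0$.

\textbf{Step 2: the linear hierarchy.} Let $u^{(j)}$ be the family of products $u_I=u_{\iota_1}\cdots u_{\iota_j}$. For $t>0$,
\[
u_I'+\Lambda_Iu_I=(B_ju^{(j+1)})_I,\qquad
(B_jf)_I=\sum_{l=1}^j\sum_{\iota',\iota''}b_{\iota_l}^{\iota'\iota''}f_{(\iota_1,\dots,\iota_{l-1},\iota',\iota'',\iota_{l+1},\dots,\iota_j)} .
\]
Fix $\mu$, and let $\delta=\delta(\mu)$ and $N=\lfloor\mu\rfloor$. Define
\[
G_I(t)=e^{-\Lambda_It}\mathbf 1_{t\ge0}\ \text{ if }E_I>\mu,\qquad G_I(t)=-e^{-\Lambda_It}\mathbf 1_{t<0}\ \text{ if }E_I<\mu .
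\]
Then $e^{\mu t}|G_I(t)|$ is at most $1$ and has integral $|E_I-\mu|^{-1}$. We claim that, for $j\le N$,
\begin{equation}\label{GB}
\nn{(G_I*(B_jf)_I)_I}_\mu\le24(\mu/\delta)\nn f_\mu .
\end{equation}

Fix an index $I'$ of length $j+1$, with wave vectors $k^1,\dots,k^{j+1}$. Merging the entries $l$ and $l+1$ produces at most two indices $I$. They satisfy $w_I\le w_{I'}$ and share the value $E_I=:E_l\ge|k^l+k^{l+1}|^2$. It therefore suffices to show
\[
\sum_l\frac{|k^l+k^{l+1}|}{|E_l-\mu|}\le\frac{12\mu}\delta ,
\]
where terms with $k^l+k^{l+1}=0$ are omitted. Each term with $E_l>2\mu$ is at most $2$, and these terms total at most $2\mu$. Suppose $E_{l_0}\le2\mu$ for some $l_0$. Then $\sum_{l\ne l_0,l_0+1}|k^l|\le2\mu$, so the numerators with $|l-l_0|\ge2$ total at most $4\mu$. Each of the other three numerators is at most $2\mu$ if its $E_l$ is at most $2\mu$. Thus the terms with $E_l\le2\mu$ total at most $10\mu/\delta$, and \eqref{GB} follows.

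\textbf{Step 3: the remainder.} Set $R^{(N+1)}=u^{(N+1)}$ and, for $j=N,\dots,1$,
\[
R^{(j)}_I=u_I(0)G_I+G_I*(B_jR^{(j+1)})_I .
\]
Since $\mu<N+1$, we have $\nn{R^{(N+1)}}_\mu\le8^{-N-1}$. By \eqref{GB},
\[
\nn{R^{(1)}}_\mu\le\sum_{j=1}^{N+1}(24\mu/\delta)^{j-1}8^{-j}\le(3\mu/\delta)^\mu .
\]
Let $Y^{(j)}=u^{(j)}-R^{(j)}$. The jumps at $t=0$ cancel. Hence $Y^{(N+1)}=0$ and
\[
(Y_I^{(j)})'+\Lambda_IY^{(j)}_I=(B_jY^{(j+1)})_I\ \text{ on }\R,\qquad Y^{(j)}_I=\mathcal O(e^{-\mu t})\ \text{ as }t\to-\infty .
\]
When $E_I>\mu$, the bound at $-\infty$ excludes the homogeneous solution $e^{-\Lambda_It}$. Only finitely many $I$ have $E_I<\mu$. By downward induction, $Y^{(j)}$ has finitely many non-zero components, and each is a finite combination of functions $t^pe^{-\Lambda_{I'}t}$ with $E_{I'}<\mu$ and $p\le N-j$.

Such a combination is $\mathcal O(e^{-\mu t})$ at $+\infty$ only if it vanishes; see \cite[Section 2]{HT}. So the functions $Y^{(1)}$ for different $\mu$ are the partial sums $\Pi_\mu$ of a single, unique series. This proves \eqref{smallrem} and the bound on the degree. Holomorphy follows from the formula for $R^{(1)}$. All the estimates remain valid if the supremum in $\nn\cdot_\mu$ is also taken over $\Omega$, which gives the continuity in $\Omega$.
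\end{proof}

For real $u_0\in\mathcal D(A)$ the above solution is bounded. It is therefore the only Leray--Hopf weak solution with this datum, and its $Q_n$ are those of Theorem \ref{known}.

\section{The remainder estimates}\label{remsec}

\begin{theorem}\label{remthm}
Let $\Omega\in\R$, let the periods be arbitrary, and let $u$ be any Leray--Hopf weak solution of \eqref{NSE}. For each $\sigma\ge0$ there is $T\ge0$ such that
\begin{equation}\label{mainrem}
|u(t)-\Pi_\mu(t)|_{\alpha,\sigma}\le C\Big(\frac{3\mu}{\delta(\mu)}\Big)^{\mu}e^{-\mu(t-T)}
\end{equation}
for all $\alpha\ge0$, $t\ge T$ and $\mu\in(1,\infty)\setminus\Sigma$. The constant $C$ depends only on $\alpha$ and the periods. One may take for $T$ any time such that $u$ is regular on $[T,\infty)$ and $\|u(T)\|_{\sigma+1}<1/16$.
\end{theorem}

\begin{proof}
Such a time exists by Theorem \ref{known} and \eqref{norms}. Apply Proposition \ref{small} to $u(T+\cdot)$, with $\sigma+1$ in place of $\sigma$. By uniqueness, its partial sums are $\Pi_\mu(T+\cdot)$. Then use \eqref{norms}.
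\end{proof}

\begin{corollary}\label{cor}
There are $c,C>0$, depending only on $\alpha$ and the periods, such that for every $t\ge T+C$ one can choose $\mu$ with
\[
|u(t)-\Pi_\mu(t)|_{\alpha,\sigma}\le C\exp\big(-c\,e^{(t-T)/3}\big).
\]
If all ratios $L_i^2/L_j^2$ are rational, then $(t-T)/3$ can be replaced with $t-T$, and
\[
\limsup_{n\to\infty}\frac{\log|Q_n(t)|_{\alpha,\sigma}}{\mu_n\log\mu_n}\le1\qquad\text{for }t\ge T .
\]
\end{corollary}

\begin{proof}
The semigroup $\Sigma$ is generated by the three numbers $(2\pi/L_j)^2\ge1$, one of which is $1$. So it has at most $(N+1)^2$ points in $[N,N+1)$, and some $\mu\in(N,N+1)$ has $\delta(\mu)\ge\frac12(N+1)^{-2}$. Take the largest $N$ with $6(N+1)^3\le e^{t-T-1}$. Then the right-hand side of \eqref{mainrem} is at most $Ce^{-N}$.

In the rational case, $\Sigma\subset m^{-1}\N$ for some $m\in\N$. Use $\mu=N+1/(2m)$, with $N$ the largest integer such that $6m(N+1)\le e^{t-T-1}$. For the last assertion, subtract the partial sums with $\mu=\mu_n\pm1/(2m)$.
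\end{proof}

\begin{remark}
Solutions with a non-zero average are reduced in \cite[Section 4]{HT} to the present case by subtracting the average and translating in space. Translations preserve the Gevrey norms. Hence \eqref{mainrem} also holds for the expansions of those solutions.
\end{remark}

\section{The case of the cube without rotation}\label{cubesec}

In this section $\Omega=0$ and $L_1=L_2=L_3=2\pi$, so that $\mu_n=n$. We fix $\sigma\ge0$ and put $\gamma=10^{-13}$. No attempt is made to optimize this number.

\begin{theorem}\label{divthm}
There is a dense $G_\delta$ set $\mathcal G\subset G_{1,\sigma}$ with the following property. For each $v\in\mathcal G$, the set of $\lambda\in\R$ for which the solution with $u(0)=\lambda v$ is globally regular and satisfies
\begin{equation}\label{growth}
\gamma\le\limsup_{n\to\infty}\frac{\log|Q_n(t)|}{n\log n}\le1\qquad\text{for every }t\in\R
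\end{equation}
has Lebesgue density one at $\lambda=0$. For these solutions, the terms of the series $\sum_nQ_n(t)e^{-nt}$ are unbounded in $H$ at every time $t$.
\end{theorem}

In particular, the factor $\mu^\mu$ in \eqref{mainrem} cannot be replaced with $C^\mu$. By rescaling, divergent expansions with $\Omega=0$ exist on every torus with commensurable periods.

For a polynomial $Q(t)$, let $\|Q\|_*=\max_{0\le t\le1}|Q(t)|$. Subtracting \eqref{smallrem} for $\mu=n\pm\frac12$ gives the upper bound in \eqref{growth} for small data. It also gives
\begin{equation}\label{apriori}
\|Q_n(\cdot\,;u_0)\|_*\le n^{2n}\qquad\text{for }\|u_0\|_0<1/16\text{ and all large }n .
\end{equation}
Expand $Q_n(t;u_0)=\sum_{p\ge1}Q_{n,p}(t;u_0)$, with $Q_{n,p}$ homogeneous of degree $p$ in $u_0$, and set
\[
M_n(v)=\max_{1\le p\le n}\|Q_{n,p}(\cdot\,;v)\|_* .
\]
The core of the proof is the following statement about complex data.

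\begin{proposition}\label{core}
For infinitely many $n$, there is a complex $v$ with $|v|_{1,\sigma}\le1$ and $M_n(v)\ge n^{4\gamma n}$.
\end{proposition}

We first deduce the theorem, with the help of one more lemma.

\begin{lemma}\label{anytime}
Suppose the upper limit in \eqref{growth} is less than $\gamma$ at some $t=t_0$. Then $\|Q_n\|_*\le n^{2\gamma n}$ for all large $n$.
\end{lemma}

\begin{proof}
By \eqref{rec} and induction, $Q_j$ involves only wave vectors with $|k|\le j$. Hence $\|Q_j(t_0)\|_0\le C^jj^{\gamma j}$ for all $j$. If $|\zeta|\le n^{-\gamma}/(20C)$, then Proposition \ref{small} applies to the datum $\sum_{j\le n}\zeta^jQ_j(t_0)$. By \eqref{rec}, the coefficient of $\zeta^j$ in the corresponding solution is $Q_j(t_0+t)e^{-jt}$ for $j\le n$. Cauchy's estimate gives $|Q_n|\le C_1^nn^{\gamma n}$ on $[t_0,t_0+1]$. Since $\deg Q_n<n$, Lemma \ref{remez}(i) gives the same bound on $[0,1]$, with another constant.
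\end{proof}

\begin{proof}[Proof of Theorem \ref{divthm}]
The sets $F_N=\{v\in G_{1,\sigma}:M_n(v)\le n^{3\gamma n}\text{ for all }n\ge N\}$ are closed. Suppose one of them contains a ball with center $v_*$. Let $v=v_1+iv_2$ be in the complex unit ball. Apply Lemma \ref{remez}(i) in each variable to
\[
(x_1,x_2)\mapsto Q_{n,p}\big(\cdot\,;v_*+x_1(v_1-v_*)+x_2v_2\big),
\]
and evaluate at $(1,i)$. We obtain $M_n(v)\le C^nn^{3\gamma n}$, with $C$ independent of $v$ and $n$. This contradicts Proposition \ref{core}. By Baire's theorem, the complement $\mathcal G$ of $\bigcup_NF_N$ is a dense $G_\delta$ set.

Let $v\in\mathcal G$, and take $c>0$ with $\|cv\|_0<1/16$. By Lemma \ref{anytime}, each $\lambda\in[-1,1]$ for which the datum $\lambda cv$ violates \eqref{growth} lies in one of the increasing closed sets
\[
E_N=\{\lambda\in[-1,1]:\|Q_n(\cdot\,;\lambda cv)\|_*\le n^{2\gamma n}\text{ for all }n\ge N\}.
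\]
Let $0<\kappa<1$, and let $\rho\le1/2$ be so small that $4\log(4e/\kappa)\le\gamma\log(1/\rho)$. Suppose some $E_N\cap[-\rho,\rho]$ has measure at least $\kappa\rho$. Apply Lemma \ref{remez}(ii) to $\lambda\mapsto Q_n(\cdot\,;\lambda cv)$, using the bound \eqref{apriori} and the degree $N_n=\lceil2n\log n/\log(1/\rho)\rceil$. For large $n$ we have $N_n\ge n$, and therefore
\[
M_n(cv)\le\rho^{-n}(4e/\kappa)^{N_n}(n^{2\gamma n}+1)\le C^nn^{5\gamma n/2}.
\]
Then $v$ belongs to some $F_{N'}$, a contradiction. Thus $\bigcup_NE_N$ has density zero at the origin.
\end{proof}

The rest of the section proves Proposition \ref{core}. A Taylor coefficient of the solution is a sum over binary trees, with many cancellations. We choose a coefficient in which the highest power of $t$ comes from essentially one tree. In that tree, a mode of frequency about $ar^2$ is advected many times by a mode of frequency $1$, while all the divisors stay below $r^2$. Each such interaction gains a factor of order $a$.

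\subsection{A chain of resonances}

We use wave vectors $k=(K,Y,y)\in\frac1{18}\Z^3$, and return to the cube at the end by scaling. Let $a$ be a large multiple of $90$. Constants $C$ are independent of $a$. Put
\[
r=a^{10},\qquad q=10^{-7}r(2r-1).
\]
Note that $r$ and $q/a^2$ are multiples of $18$. Let $\eta_0$ be the least multiple of $18$ with $4\eta_0+4\ge r(r-1)+r^2/9$, and define the integer
\[
K_0=a\big(\eta_0+q+\tfrac19+5\cdot10^6\big).
\]
We introduce the following \emph{letters} $\ell$, each with a wave vector $k_\ell$ and an amplitude $z_\ell\in X_{k_\ell}$:
\[
\begin{array}{lll}
\text{the seed }o:& k_o=(K_0,\eta_0+\frac19,\frac12),& z_o\text{ a unit vector};\\[2pt]
e_\pm:& k_{e_\pm}=(0,0,\pm1),& z_{e_\pm}=\vece_1;\\[2pt]
h_w,\ w\in\Z,\ |w-r/9|\le10^{-3}r:& k_{h_w}=(0,\frac29,w),& z_{h_w}=\vece_1;\\[2pt]
g:& k_g=(q/a,-q,r),& z_g=(1,1/a,0).
\end{array}
\]
For a multi-index $\beta=(\beta_\ell)$, set
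\[
k(\beta)=\sum\beta_\ell k_\ell,\qquad E(\beta)=\sum\beta_\ell|k_\ell|^2,\qquad d(\beta)=|k(\beta)|^2-E(\beta).
\]
Adding a letter $\ell$ changes $d$ by $2k(\beta)\cdot k_\ell$. We write $m$, $j$ and $l$ for the numbers of letters $e_\pm$, $h_w$ and $g$ in $\beta$. The seed will occur at most once. We call $\beta$ \emph{seeded} if it contains $o$, \emph{lateral} if it contains $g$ but not $o$, and \emph{passive} otherwise. Seeded and lateral multi-indices are called \emph{active}.

For a seeded $\beta$ we have $K=K_0+lq/a$ and $Y=\eta+\frac19$, where $\eta=\eta_0+2j/9-lq$. Moreover,
\[
d(\beta)=\Big[\frac{2lK_0q}a+\frac{l(l-1)q^2}{a^2}-\frac{2lq}9-lq^2\Big]+\eta^2-\eta_0^2+\Big[y^2-\frac14-m-\sum w^2-lr^2\Big].
\]
The first bracket is an even integer. The second is an integer with the parity of $y-\frac12$. Also, $\eta^2$ is an integer only if $9\mid j$, and then it is even. Consequently,
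\begin{equation}\label{parity}
\beta\text{ seeded and }d(\beta)=0\quad\Longrightarrow\quad 9\mid j\ \text{ and }\ y\in\tfrac12+2\Z .
\end{equation}

Three kinds of moves lead from $d=0$ back to $d=0$. Let $y_i=(-1)^{i-1}(i-\frac12)$, so that $y_1=\frac12$ and $y_r=\frac12-r$.

\emph{A stage} leads from $y_1$ through $y_2,y_3,\dots$ to $y_r$. It passes from $y_i$ to $y_{i+1}$ by adding $2i$ equal letters $e_\pm$, and so it uses $r(r-1)$ letters in all. After $s$ of those $2i$ letters,
\begin{equation}\label{dstage}
d=-s(2i-s).
\end{equation}

\emph{An $h$-jump} leads from $y_r$ to $y_1$, and from $\eta$ to $\eta+2$, by adding nine letters $h_w$. It ends at $y=y_1$ with $d=0$ exactly when
\begin{equation}\label{nine}
\sum w=r,\qquad\sum w^2=4\eta+4-r(r-1).
\end{equation}
These equations are solvable for each even $\eta\in[\eta_0,\eta_0+2q]$. Indeed, $4\eta+4-r(r-1)-r^2/9$ is then an even number in $[0,2\cdot10^{-6}r^2]$. By Lagrange's theorem it equals $2(x_1^2+\dots+x_4^2)$, and we can take the values $r/9$ and $r/9\pm x_1,\dots,r/9\pm x_4$. For any solution of \eqref{nine}, the value of $d$ after $s$ of the nine letters is
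\[
d=(\eta+2s/9)^2-\eta^2+\Big(y_r+\sum w\Big)^2-y_r^2-\sum w^2 ,
\]
the sums being over those $s$ letters. This differs from $-s(9-s)r^2/81$ by at most $0.02\,r^2$. Thus
\begin{equation}\label{djump}
-r^2\le d<0\qquad\text{for }1\le s\le8 .
\end{equation}

\emph{A $g$-jump} leads from $y_r$ to $y_1$ by adding one letter $g$. It changes $d$ by $2q(\eta_0+q+lq/a^2-\eta)$. Hence it ends with $d=0$ exactly when it starts from
\begin{equation}\label{gpos}
\eta=\eta_0+q+lq/a^2 .
\end{equation}

The \emph{model word} starts with the seed and then alternates stages and jumps. After a stage we make a $g$-jump if \eqref{gpos} holds, and an $h$-jump otherwise. For each $h$-jump we choose, among the solutions of \eqref{nine}, the multi-index that is largest in a fixed lexicographic order. We stop after the stage that follows the $a^2$-th $g$-jump. Throughout, $\eta\in[\eta_0,\eta_0+2q]$ and $ar^2/4\le K\le ar^2/3$.

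Let $\beta_*$ be the multi-index of the whole word. The number $N_h$ of $h$-jumps lies between $a^2q/2$ and $a^2q$. There are $J=1+N_h+a^2$ stages and $N_e=Jr(r-1)$ letters $e_\pm$. Since $d(\beta_*)=0$, the number $E_*=E(\beta_*)$ equals $|k(\beta_*)|^2$, and
\begin{equation}\label{sizes}
a^2r^4/16\le E_*\le a^2r^4=a^{42},\qquad 10^{-8}E_*\le N_e\le E_* .
\end{equation}

\subsection{The initial data and the tree expansion}

Consider data depending on complex parameters $\xi=(\xi_\ell)$:
\begin{equation}\label{data}
u_0(\xi)=\sum_{0\ne\beta\le\beta_*}\xi^\beta z_\beta e^{ik(\beta)\cdot x},\qquad z_\beta\in X_{k(\beta)} .
\end{equation}
For single letters, $z_\beta$ is given above. The coefficient of $\xi^\beta$ in the solution is $U_\beta(t)e^{ik(\beta)\cdot x}$, where
\begin{equation}\label{Ueq}
U_\beta'+|k(\beta)|^2U_\beta=-i\sum_{\beta'+\beta''=\beta}\big(U_{\beta'}\cdot k(\beta'')\big)P_{k(\beta)}U_{\beta''},\qquad U_\beta(0)=z_\beta .
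\end{equation}
A multi-index with at least two letters is called \emph{composite}. We set $z_\beta=0$ for passive composite $\beta$. Then $U_\beta=0$ for all such $\beta$, because $\vece_1\cdot k_\ell=0$ for the passive letters.

On polynomials in $t$, let $\mathcal I_d=(\partial_t+d)^{-1}$ for $d\ne0$, and $\mathcal I_0=\int_0^t$. A term $f(t)e^{-\nu t}$ on the right of \eqref{Ueq} produces the particular solution $(\mathcal I_df)e^{-\nu t}$, with $d=|k(\beta)|^2-\nu$. The function $U_\beta$ is the sum of these particular solutions and of a term $c_\beta e^{-|k(\beta)|^2t}$. Once the lower coefficients are fixed, $c_\beta$ and $z_\beta$ determine each other.

We call a lateral $\beta$ \emph{small} if $m+r^2j\le r^{7/2}$, and \emph{large} otherwise. For small composite $\beta$, we choose $z_\beta$ recursively so that $c_\beta=0$. For all other composite $\beta$, we take $z_\beta=0$.

Iterating \eqref{Ueq} expresses $U_{\beta_*}$ as a finite sum over planar binary trees with the following properties.
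\begin{itemize}
\item Each node carries a multi-index. The root carries $\beta_*$. Each internal node is active and carries the sum of the multi-indices of its two children.
\item A leaf $\beta$ is a letter, a seeded multi-index, or a large multi-index. It contributes $c_\beta e^{-|k(\beta)|^2t}$.
\item The \emph{exponent} $\nu$ of a node is the sum of $|k|^2$ over the leaves below it, and its \emph{divisor} is $d=|k|^2-\nu$. The node is \emph{resonant} if $d=0$. When all leaves below a node $\beta$ are letters, its divisor is $d(\beta)$.
\end{itemize}
A tree contributes a polynomial times $e^{-\nu t}$, where $\nu$ is the exponent of the root. The degree of this polynomial is at most the number of resonant internal nodes.

The \emph{model trees} attach letters to the seed one at a time, in the order of the model word. Each letter may be attached on either side, and the nine letters of each $h$-jump may come in any order. By \eqref{dstage} and \eqref{djump}, these trees have exactly $D=Jr-1$ resonant internal nodes.

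\begin{lemma}\label{count}
Any other tree whose root has exponent $E_*$ has fewer than $D$ resonant internal nodes.
\end{lemma}

\begin{proof}
An internal node is an \emph{$e$-node} or an \emph{$h$-node} if one of its children is such a letter. Otherwise both children are active, and we call it a \emph{junction}. A \emph{segment} consists of an active leaf, an $h$-node or a junction, together with the maximal string of $e$-nodes above it. A \emph{branch} consists of an active leaf or a junction, together with the maximal string of $e$- and $h$-nodes above it. There are at most $a^2+1$ active leaves, and hence at most $2a^2+1$ branches.

At each $e$-node, $d-y^2$ decreases by $1$. So $|y|$ increases strictly, by integers, from one resonant node of a segment to the next, and the number of steps between them is the increment of $y^2$. Suppose a segment has $m$ $e$-nodes and $\rho\ge1$ resonant nodes. Then $m\ge(\rho-1)^2$. If the segment is seeded, then $y\in\frac12+\Z$ and $m\ge\rho(\rho-1)$. Define
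\[
\text{the \emph{value} of the segment}=\rho-\frac m{2r-1},\qquad\Theta=\frac{r^2}{2r-1}.
\]
From the identity $\rho-\rho(\rho-1)/(2r-1)=\Theta-(\rho-r)^2/(2r-1)$ we obtain the following.
\begin{itemize}
\item Every segment has value at most $\Theta+1$.
\item A seeded segment has value at most $\Theta$, with equality only if $\rho=r$ and $m=r(r-1)$.
\end{itemize}
A segment without resonant nodes has value $-m/(2r-1)$. Note also that
\begin{equation}\label{Did}
D+1=\frac{N_e}{2r-1}+J\Theta .
\end{equation}

\textbf{Step 1: a rough bound.} We always have $9Y\in\Z$ and $2y\in\Z$. An $e$-node changes $d$ by an integer, and an $h$-node changes it by $4Y/9$ plus an integer. Hence $d-(Y-\frac19)^2$ is constant modulo $1$ along a branch. A segment of this branch can therefore contain a resonant node only if $(9Y-1)^2$ lies in one particular class modulo $81$.

The integer $9Y-1$ increases by $2$ from one segment to the next, and a congruence $x^2\equiv b\pmod{81}$ has at most $9$ solutions. So a branch with $j'$ $h$-nodes has at most $j'/9+9$ segments containing resonant nodes. Whatever the exponents of its leaves, a tree with $m$ $e$-nodes and $j$ $h$-nodes thus has at most
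\begin{equation}\label{rough}
\frac m{2r-1}+(\Theta+1)\Big(\frac j9+18a^2+9\Big)
\end{equation}
resonant internal nodes.

\textbf{Step 2: short lateral subtrees.} Let $\mathcal T$ be a subtree whose leaves are letters and whose root is lateral, with $m+r^2j\le2r^{7/2}$. At a node of $\mathcal T$ with $l\ge2$,
\[
d\ge l(l-1)q^2-\tfrac49lqj-lr^2-2r^{7/2}>0 ,
\]
because $j\le2r^{3/2}$ and $q\ge10^{-7}r^2$. The nodes with $l=1$ lie on the branches issuing from the leaves $g$. At these nodes,
\[
d=y^2-r^2-X,\qquad X=m+\sum w^2+q^2-(q-2j/9)^2+4j/81 .
\]
The number $X$ increases strictly along the branch and satisfies $0\le X\le4r^{7/2}$. Hence the resonant nodes of such a branch have distinct integer values $|y|\in[r,3r^{7/4}]$. We draw two conclusions.

(a) $\mathcal T$ has at most $3a^2r^{7/4}$ resonant nodes.

(b) Consecutive resonant nodes of a segment of $\mathcal T$ are at least $2r+1$ steps apart. So a segment starting at an $h$-node has value at most $1$. If we do not count the leaves $g$ as resonant, every other segment has value at most $0$, with equality only if it has no $e$-nodes.

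\textbf{Step 3: trees with a large node.} Choose a large node $\beta$ with no large node below it. Either $\beta$ is a leaf, or it is the root of a subtree as in Step 2. Count the resonant nodes of that subtree by (a). Count the remaining ones by \eqref{rough}, in which $m\le N_e-m(\beta)$ and $j\le9N_h-j(\beta)$. We have
\[
\frac{m(\beta)}{2r-1}+\frac{\Theta j(\beta)}9\ge\frac{m(\beta)+r^2j(\beta)}{18r}>\frac{r^{5/2}}{18}.
\]
By \eqref{Did}, the number of resonant internal nodes is at most $D+Ca^2r^2-r^{5/2}/18$. This is less than $D$, since $a^2=r^{1/5}$.

\textbf{Step 4: trees with no large node, whose leaves are letters.} Count the seed as resonant, but not the leaves $g$. By \eqref{Did}, we must show that the values of all segments total at most $J\Theta$, with equality only for the model trees.

Call a seeded segment \emph{regular} if $9\mid j$ on it. By \eqref{parity}, the other seeded segments have no resonant nodes. Each seeded junction attaches a small subtree $\mathcal T$, containing $l_{\mathcal T}\ge1$ letters $g$ and $j_{\mathcal T}$ letters $h_w$. Let $j$ be the count at the seeded child of this junction, and let $n_{\mathcal T}$ be the number of multiples of $9$ in $(j,j+j_{\mathcal T}]$. Put $\chi_{\mathcal T}=1$ if the junction starts a regular segment, and $\chi_{\mathcal T}=0$ otherwise. The number of regular segments is
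\[
1+N_h-\sum_{\mathcal T}n_{\mathcal T}+\sum_{\mathcal T}\chi_{\mathcal T}=J-\sum_{\mathcal T}\Delta_{\mathcal T},\qquad
\Delta_{\mathcal T}=l_{\mathcal T}+n_{\mathcal T}-\chi_{\mathcal T}\ge0 .
\]
Hence the total value is at most $J\Theta+\sum_{\mathcal T}(V_{\mathcal T}-\Theta\Delta_{\mathcal T})$, where $V_{\mathcal T}$ is the total value of the segments of $\mathcal T$.

If $j_{\mathcal T}\ge1$, then $\chi_{\mathcal T}=1$ implies $n_{\mathcal T}\ge1$, and so $\Delta_{\mathcal T}\ge\max\{1,n_{\mathcal T}\}$. By (b),
\[
V_{\mathcal T}\le j_{\mathcal T}\le9n_{\mathcal T}+8\le17\Delta_{\mathcal T}<\Theta\Delta_{\mathcal T}.
\]
If $j_{\mathcal T}=0$, then $V_{\mathcal T}\le0\le\Theta\Delta_{\mathcal T}$. In this case $V_{\mathcal T}=\Theta\Delta_{\mathcal T}$ only if $\mathcal T$ is a single letter $g$ and $\chi_{\mathcal T}=1$. This proves the bound $J\Theta$.

Suppose equality holds. Then every $\mathcal T$ is a single letter $g$, joining two regular segments. The other seeded segments that are not regular have no $e$-nodes. Every regular segment has $\rho=r$ and $m=r(r-1)$. Its first and last nodes are therefore resonant, and its resonant nodes have $|y|=\frac12,\frac32,\dots,r-\frac12$. By \eqref{parity}, they have $y=y_1,\dots,y_r$. Exactly $2i$ steps separate $y_i$ from $y_{i+1}$, and $|y_{i+1}-y_i|=2i$, so these steps are all equal. Thus each regular segment is a stage, and consecutive stages are joined by a $g$-jump or an $h$-jump.

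Condition \eqref{gpos} now fixes the position of each of the $a^2$ $g$-jumps. The multi-index of each $h$-jump solves \eqref{nine}, so it is lexicographically at most the one in the model word. Their sum is prescribed by $\beta_*$, and hence they all coincide with those of the model word. The tree is a model tree.

\textbf{Step 5: the remaining trees.} These have no large node and exactly one composite leaf $\beta$, which is seeded. Since the root has exponent $E(\beta_*)$, we have $d(\beta)=0$. Replace this leaf with a tree that attaches the letters of $\beta$ to the seed one at a time. The divisors above $\beta$ do not change, and $\beta$ becomes an additional resonant internal node. By Step 4, the new tree has at most $D$ resonant internal nodes. So the original tree has fewer than $D$.
\end{proof}

\subsection{Proof of Proposition \ref{core}}

\textbf{The leading coefficient.} Let $F(t)$ be the polynomial multiplying $e^{-E_*t}$ in $U_{\beta_*}$. By Lemma \ref{count}, $\deg F\le D$, and only the model trees contribute to the coefficient $F_D$ of $t^D$.

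Attaching a letter $\ell$ to an amplitude $f\in X_k$, and summing over the two sides, gives
\[
-iP_{k+k_\ell}\big[(z_\ell\cdot k)f+(f\cdot k_\ell)z_\ell\big].
\]
Along a model tree, $z_\ell\cdot k\ge K\ge ar^2/4$, $|k_\ell|\le r^2$ and $|z_\ell|\le2$. Also,
\[
|P_{k+k_\ell}f-f|=\frac{|f\cdot k_\ell|}{|k+k_\ell|}\le\frac{4|f|}a .
\]
So the new amplitude is $-i(z_\ell\cdot k)\big(f+\mathcal O(|f|/a)\big)$.

At a non-resonant node, the leading coefficient is then divided by $d$. The $D$ integrations at the resonant nodes together divide it by $D!$. Apart from this last factor, we have the following bounds.
\begin{itemize}
\item Each $e$-node multiplies the length of the amplitude by at least $a/8$, because $|d|\le r^2$ in \eqref{dstage}.
\item A $g$-jump does not decrease the length.
\item In an $h$-jump, each order of the nine letters gives $(-iK)^9\big(f+\mathcal O(|f|/a)\big)$ divided by eight divisors. By \eqref{djump}, their product is positive and at most $r^{16}$. The sum over all orders therefore has length at least $\frac12K^9r^{-16}|f|\ge|f|$.
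\end{itemize}
It follows that
\begin{equation}\label{lead}
|F_D|\ge(a/8)^{N_e}/D!,\qquad\text{where }\log D!\le Ca^2r^3\log r\le CE_* .
\end{equation}

\textbf{The size of the data.} Let $\beta$ be small. It has $b\le2r^{7/2}$ letters, and $|k(\beta)|\le2r^{7/2}$. By our choice of the data, $U_\beta$ is a sum over trees whose leaves are letters, and there are at most $(4r)^b$ of them. Their divisors belong to $\frac1{81}\Z$.

Give a polynomial $\sum f_pt^p$ of degree at most $b$ the submultiplicative norm $\sum|f_p|r^{4p}$. Then $\partial_t$ has norm at most $2r^{-1/2}$. Hence $\mathcal I_d$ has norm at most $162$ for $d\ne0$, and at most $r^4$ for $d=0$. So each internal node contributes a factor at most $r^8$, each leaf a factor at most $2$, and $|z_\beta|\le r^{10b}$. There are at most $\exp(Cr^{7/2}\log r)$ small multi-indices, and each contains $g$.

Now pass to the cube through the symmetry $u(x,t)\mapsto18\,u(18x,324t)$. Let $\tilde u_0(\xi)$ be the image of \eqref{data}, and let $n=324E_*\in\N$. For a suitable $C=C(\sigma)$, the above bounds give $|\tilde u_0(\xi)|_{1,\sigma}\le1$ on the polydisc with radii
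\[
\rho_{e_\pm}=e^{-C},\qquad\rho_{h_w}=e^{-Cr},\qquad\rho_o=e^{-Car^2},\qquad\rho_g=e^{-Cr^{7/2}\log r}.
\]
By \eqref{sizes},
\[
-\log\rho^{\beta_*}=C\big(N_e+9rN_h+ar^2+a^2r^{7/2}\log r\big)\le C_1n .
\]

\textbf{Conclusion.} Apply Cauchy's formula in $\xi$ to \eqref{smallrem}, on a small polydisc. It shows that the coefficient of $\xi^{\beta_*}$ in $Q_n(t;\tilde u_0(\xi))$ is $18F(324t)e^{18ik(\beta_*)\cdot x}$. Since $\beta_*$ has at most $n$ letters and $\tilde u_0(0)=0$, this is also the coefficient of $\xi^{\beta_*}$ in the polynomial $\sum_{p\le n}Q_{n,p}(t;\tilde u_0(\xi))$. We use Cauchy's estimate on the polydisc above, then Lemma \ref{remez}(i) in the variable $t$, and then \eqref{lead}:
\[
n\sup_{|v|_{1,\sigma}\le1}M_n(v)\ge\rho^{\beta_*}\max_{0\le t\le1}|F(324t)|\ge e^{-Cn}a^{N_e}.
\]
By \eqref{sizes}, $a^{N_e}\ge e^{-Cn}n^{\theta n}$ with $\theta=10^{-8}/(42\cdot324)>7\gamma$. Letting $a\to\infty$ completes the proof. \qed

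\begin{remark}\label{rotrmk}
Rotation splits the exact resonances used in Lemma \ref{count}, and our proof does not give divergence on the cube for a fixed $\Omega\ne0$. It does restrict the estimates that are uniform in $\Omega$. Take a datum with $\|u_0\|_0<1/16$ that satisfies \eqref{growth}. By the continuity in Proposition \ref{small}, the lower bound in \eqref{growth} also holds for $\sup_{0<|\Omega|<\varepsilon}|Q_n(t)|$, for every $\varepsilon>0$. So $\mu^\mu$ in \eqref{mainrem} cannot be replaced with $C^\mu$, with $C$ independent of $\Omega$, even if $\Omega=0$ is excluded.
\end{remark}

\section{Special solutions for rotating fluids}\label{specialsec}

We now exhibit divergent expansions for all rotation speeds. Assume that $\tau=(L_2/L_1)^2$ is irrational and that
\begin{equation}\label{liou}
|q\tau-p|<e^{-q^3}\qquad\text{for infinitely many }(p,q)\in\N^2 .
\end{equation}
Such numbers $\tau$ form a dense $G_\delta$ subset of $(0,\infty)$. Let $\vartheta_j=2\pi/L_j$, $\ell=(\vartheta_1,\vartheta_2,0)$ and $\ell^\perp=(-\vartheta_2,\vartheta_1,0)$. For $\lambda\in\R$, consider
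\begin{equation}\label{special}
u=v+\theta(x_1,x_2,t)\vece_3,\qquad v=2\lambda e^{-|\ell|^2t}\cos(\ell\cdot x)\,\ell^\perp,\qquad\partial_t\theta-\Delta\theta+v\cdot\nabla\theta=0 .
\end{equation}
All wave vectors of $u$ have $k_3=0$, so $Su=0$. Hence $u$ is a global regular solution of \eqref{NSE} for every $\Omega$. Fix $\sigma\ge0$, and let $Z$ be the space of real functions $\theta^0(x_1,x_2)$ with $\theta^0\vece_3\in G_{1,\sigma}$.

\begin{theorem}\label{liouthm}
Assume \eqref{liou}. For almost every $\lambda$, there is a dense $G_\delta$ set of data $\theta^0\in Z$ for which the solution \eqref{special} satisfies
\[
\limsup_{n\to\infty}\mu_n^{-3/2}\log|Q_n(t)|>0\qquad\text{for all }t\in\R\text{ and }\Omega\in\R .
\]
In particular, its expansion converges at no time.
\end{theorem}

\begin{proof}
Take $(p,q)$ as in \eqref{liou}, with $q$ large. Put $k=(q\vartheta_1,-p\vartheta_2,0)$ and $b=\ell^\perp\cdot k$. Then $|b|$ is comparable to $q$, and $0<|k\cdot\ell|\le Ce^{-q^3}$. The functions $f_j=e^{|k|^2t}\hat\theta_{k+j\ell}$, $j\in\Z$, satisfy
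\begin{equation}\label{fj}
f_j'+(j^2|\ell|^2+2jk\cdot\ell)f_j=-i\lambda be^{-|\ell|^2t}(f_{j-1}+f_{j+1}).
\end{equation}
The damping coefficient is zero for $j=0$, and greater than $|\ell|^2/2$ otherwise. So, even for complex $\lambda$, the $\ell^2$-norm of $(f_j)$ grows by a factor at most $e^{Cq|\lambda|}$. Consequently, $f_0$ has a limit $\Xi_q(\lambda,\theta^0)$ as $t\to\infty$, and
\[
f_0+f_2=\Xi_q+\mathcal O(e^{-|\ell|^2t/2}).
\]
Let $\mu_n=|k|^2+|\ell|^2\le Cq^2$. Solving \eqref{fj} for $j=1$, we find that the vertical component of the Fourier coefficient of $Q_n(t)$ at $k+\ell$ is the constant
\[
\Phi_q(\theta^0)=\frac{-i\lambda b\,\Xi_q(\lambda,\theta^0)}{2k\cdot\ell}.
\]
This is a bounded linear function of $\theta^0\in Z$.

For $\theta^0=2\cos(k\cdot x)$, the function $\Xi_q(\lambda)$ is entire, with $\Xi_q(0)=1$ and $|\Xi_q(\lambda)|\le e^{Cq|\lambda|}$. Fix $R>0$ and $0<\kappa<1$, and put $\rho=\kappa/(8e)$. Suppose $|\Xi_q|\le e^{-q^2}$ on a subset of $[-R,R]$ of measure $\kappa R$. Apply Lemma \ref{remez}(ii) to $x\mapsto\Xi_q(Rx/\rho)$, with $N=\lceil q^{3/2}\rceil$. It gives
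\[
1\le(4e/\kappa)^Ne^{-q^2}+e^{CqR/\rho}\,2^{-N},
\]
which is false for large $q$. Hence, for almost every $\lambda$, we have $|\Xi_q(\lambda)|>e^{-q^2}$ for infinitely many of our $q$.

The norm of $2\cos(k\cdot x)$ in $Z$ is at most $e^{Cq}$. So, for such $\lambda\ne0$, the norms of the maps $e^{-q^3/2}\Phi_q$ are unbounded. By the Banach--Steinhaus theorem, $\sup_qe^{-q^3/2}|\Phi_q(\theta^0)|=\infty$ on a dense $G_\delta$ subset of $Z$. Since $\mu_n\le Cq^2$, the theorem follows.
\end{proof}

\begin{remark}
Theorem \ref{liouthm} shows that the dependence on the gap $\delta(\mu)$ cannot be removed from \eqref{mainrem}. Corollary \ref{cor} still applies to these solutions, because it truncates the series only in wide gaps of $\Sigma$.
\end{remark}

\appendix
\section{}

The following is a weak form of Remez's inequality. The functions take values in a complex Banach space.

\begin{lemma}\label{remez}
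Let $\rho,\kappa>0$ and $N\in\N$, and let $E\subset[-\rho,\rho]$ have measure at least $\kappa\rho$.

{\rm(i)} If $f(x)=\sum_{p\le N}f_px^p$, then $\sum_p\|f_p\|\rho^p\le(4e/\kappa)^N\sup_E\|f\|$.

{\rm(ii)} If $f(x)=\sum_pf_px^p$ is holomorphic with $\|f\|\le M$ in the unit disc, and $\rho\le1/2$, then
\[
\|f_p\|\rho^p\le(4e/\kappa)^N\Big(\sup_E\|f\|+M\rho^N\Big)\qquad\text{for }p\le N .
\]
\end{lemma}

\begin{proof}
(i) We may assume that $\rho=1$ and that $E$ is closed. Choose $x_0<\dots<x_N$ in $E$ such that $E\cap(-\infty,x_i]$ has measure $i\kappa/N$. Then $|x_i-x_j|\ge|i-j|\kappa/N$. The absolute values of the coefficients of the $i$-th Lagrange polynomial sum to at most $2^N(N/\kappa)^N/(i!\,(N-i)!)$. Summing over $i$ gives $(4N/\kappa)^N/N!\le(4e/\kappa)^N$.

(ii) On $[-\rho,\rho]$, the function $f$ differs from its Taylor polynomial of degree $N$ by at most $M\rho^N$. Apply (i) to that polynomial.
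\end{proof}

\end{document}
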